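\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Invariance of equivariant zeta functions by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

\begin{document}

\maketitle

\begin{abstract}
F.~Priziac proved that the equivariant zeta functions of a Nash germ invariant under a finite linear group are preserved by equivariant blow-Nash isomorphisms. We give a short proof which uses neither motivic integration nor Denef--Loeser formulae. We truncate the graph of the map induced on arcs and show that its two slices through any point are affine spaces of the same dimension. The group is not required to act on the modifications.
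\end{abstract}
{\renewcommand{\thefootnote}{}\footnotetext{Keywords: Nash germs, finite group action, blow-Nash equivalence, zeta functions, arc-symmetric sets.\\ {\it Mathematics Subject Classification:} 14B05, 14P20, 14P25, 32S15.}}

\section{Introduction}

The blow-analytic equivalence of T.-C.~Kuo (\cite{Kuo}) and its Nash counterpart, due to G.~Fichou (\cite{F1}, \cite{F2}), compare real function germs after modifications of their source. Germs are told apart by zeta functions, which measure the sets of truncated arcs along which a germ has a given order. The measure is the Euler characteristic with compact supports for S.~Koike and A.~Parusi\'nski (\cite{KP}), and the virtual Poincar\'e polynomial for G.~Fichou.

For Nash germs invariant under a finite linear group $G$, F.~Priziac defined equivariant zeta functions by means of the equivariant virtual Poincar\'e series $\beta^G$ of \cite{F3}. His main theorem (\cite[Theorem 4.1]{P1}) says that they are preserved by equivariant blow-Nash isomorphisms. It is applied in \cite{P2} to the classification of simple invariant germs. The proof in \cite{P1} builds an equivariant motivic integral and establishes a change of variables formula for it. It then derives two Denef--Loeser formulae, using normal crossing charts which linearize the action and, for the zeta functions with signs, equivariant coverings of the strata. The non-equivariant proofs (\cite[Theorem 4.5]{KP}, \cite[Proposition 2.6]{F2}, \cite[Theorem 7.11]{Cam}) also go through a Denef--Loeser formula.

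In this paper we compare the two zeta functions without computing either of them. Suppose that $f=h\circ\phi$. The homeomorphism $\phi$ acts on arcs, although in general not on truncated arcs, so we truncate its graph:
$$\Gamma=\{(\alpha,\phi\circ\alpha) \bmod t^m \mid \ord f\circ\alpha=n\},\qquad m\gg n .$$
The two slices of $\Gamma$ through any of its points are affine subspaces of the same dimension (Proposition \ref{corr}). This comes from the implicit function theorem and the rank--nullity theorem. Affine fibres of dimension $j$ multiply $\beta^G$ by $u^j$ (Proposition \ref{aff}), so the two projections of $\Gamma$ have the same measure. This is the theorem (Theorem \ref{main}).

The argument is the same with or without signs. Since $\Gamma$ lies in a linear representation of $G$, we never use an action on the modifications, and our hypotheses are weaker than those of \cite{P1}. We use no result of \cite{P1} and no result about arc spaces. Besides textbook material, we rely on the general properties of $\AS$ sets and of their virtual Betti numbers stated in subsection \ref{secbeta}. We do not reprove the Denef--Loeser formulae of \cite{P1}, which also give the rationality of the zeta functions.

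Several ingredients have earlier sources. The principle that equal Jacobian orders give equal measures is due to M.~Kontsevich (\cite{Kon}). Linearizing a modification along an arc is the computation behind Lemma 3.4 of J.~Denef and F.~Loeser (\cite{DL}); we phrase it with lattices, as X.~Caruso, D.~Roe and T.~Vaccon do over $p$-adic fields (\cite[Lemma 3.4]{CRV}). For the trivial group, Proposition \ref{aff} is essentially a lemma of J.-B.~Campesato, T.~Fukui, K.~Kurdyka and A.~Parusi\'nski (\cite[\S3.1]{CFKP}). To pass to any finite group we use the Stiefel quotients from which F.~Priziac built another invariant in \cite{P3}, with the shift of degrees familiar from equivariant intersection theory (\cite{EG}). Our contribution is the double counting on $\Gamma$, together with the equivariant form of Proposition \ref{aff}.

\medskip
Section \ref{secequiv} extracts from the definition of the equivalence the two facts that we need. Section \ref{seczeta} recalls the zeta functions and proves the two propositions. The theorem is deduced in section \ref{secmain}, and section \ref{secex} gives two examples.

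\section{Equivariant blow-Nash equivalence}\label{secequiv}

Let $G$ be a finite group acting linearly on $\R^d$. A Nash germ $f:(\R^d,0)\to(\R,0)$ is invariant if $f\circ g=f$ for all $g\in G$. Arcs are germs of real analytic maps of a variable $t$, and we write composition by juxtaposition.

By a Nash modification of $f$ we mean a proper surjective Nash map $\pi:(M,\pi^{-1}(0))\to(\R^d,0)$, where $M$ is a $d$-dimensional Nash submanifold of some $\R^N$, such that
\begin{enumerate}
\item the complexification of $\pi$ is injective outside a nowhere dense subset,
\item $\pi$ is a Nash isomorphism over $\{f\neq0\}$,
\item $f\pi$ and the Jacobian determinant $\jac\pi$ simultaneously have normal crossings.
\end{enumerate}

\begin{de}\label{defequiv}
Let $f,h$ be invariant Nash germs and let $\phi:(\R^d,0)\to(\R^d,0)$ be an equivariant homeomorphism with $f=h\phi$. We say that $\phi$ comes from a blow-Nash isomorphism if there are Nash modifications $\sigma_f$ of $f$ and $\sigma_h$ of $h$, and a Nash isomorphism $\Phi:(M_f,\sigma_f^{-1}(0))\to(M_h,\sigma_h^{-1}(0))$, such that $\sigma_h\Phi=\phi\sigma_f$ and $\Phi$ preserves the multiplicities of $\jac\sigma_f$ and $\jac\sigma_h$ along the exceptional divisors.
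\end{de}

\begin{rem}\label{remdef}
In \cite[section 2]{P1}, $G$-blow-Nash equivalence via an equivariant blow-Nash isomorphism is the equivalence relation generated by the existence of such data, subject to further conditions. There $G$ acts on $M_f$ and $M_h$, all the maps are equivariant, each exceptional divisor is stable, the other components of the zero locus are disjoint, and the action is linear in suitable charts. None of these conditions is needed here.
\end{rem}

We fix data as in Definition \ref{defequiv} and put
$$M=M_f,\quad \sigma=\sigma_f,\quad \tau=\sigma_h\Phi=\phi\sigma,\quad S=\sigma^{-1}(0)=\tau^{-1}(0),\quad F=f\sigma=h\tau .$$
The set $S$ is compact and analytic. Arcs in $M$ will always start in $S$, and arcs in $\R^d$ at the origin. The first part of the next lemma is the classical lifting property (see \cite{FP}).

\begin{lem}\label{lift}
\begin{enumerate}
\item[(a)] Every arc $\alpha$ in $\R^d$ with $f\alpha\not\equiv0$ equals $\sigma\gamma$ for a unique arc $\gamma$ in $M$. The same holds for $h$ and $\tau$.
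\item[(b)] There is an integer $c\geq1$ such that, for every arc $\gamma$ in $M$,
$$\ord\,(\jac\sigma)(\gamma)=\ord\,(\jac\tau)(\gamma)\leq c\,\ord F\gamma .$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) Uniqueness follows from condition 2. For small $t>0$ the curve $\sigma^{-1}(\alpha(t))$ is subanalytic and relatively compact in $M$. By Puiseux's theorem it equals $\eta(t^{1/q})$ for an arc $\eta$ in $M$ and an integer $q\geq1$. For small complex $s\neq0$ we then have $\sigma(\eta(s))=\alpha(s^q)$ and $(\jac\sigma)(\eta(s))\neq0$. By condition 1, the complexification of $\sigma$ is injective on its non-critical points, since two such points with the same image have neighbourhoods mapped biholomorphically onto the same open set. Hence $\eta(\zeta s)=\eta(s)$ whenever $\zeta^q=1$. Thus $\eta(s)=\gamma(s^q)$ with $\gamma$ analytic, and $\sigma\gamma=\alpha$. For $\tau$, lift through $\sigma_h$ and apply $\Phi^{-1}$.

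(b) Near a point of $S$, both Jacobians are units times monomials in the equations of the smooth branches of $F^{-1}(0)$. The exponents agree by the hypothesis on $\Phi$. Each of these equations divides $F$, so any $c\geq1$ bounding the exponents along the compact set $S$ will do.
\end{proof}

\section{Equivariant zeta functions}\label{seczeta}

\subsection{Virtual Poincar\'e series and affine fibres}\label{secbeta}

A semialgebraic set $X\subset\R^N\subset\mathbb{P}^N(\R)$ is an $\AS$ set if every germ of real meromorphic curve $s\mapsto x(s)$ which lies in $X$ for small $s<0$ also lies in $X$ for small $s>0$ (\cite[\S4.2]{Par}). These sets include the algebraic sets and are stable under Boolean operations and products. Note that a meromorphic curve which lies in a compact analytic set for $s<0$ is analytic, and stays in that set for all small $s$.

A $G$-$\AS$ set is an $\AS$ set stable under a regular action of $G$ on its Zariski closure. Real projective spaces being affine varieties, the map $x\mapsto(g^{-1}x)_{g\in G}$ identifies any such set with an invariant $\AS$ subset of a linear representation. Homology and cohomology have coefficients in $\Z/2\Z$. We use the following published facts.

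\begin{itemize}
\item[(A)] Let $V,W$ be finite-dimensional real vector spaces and let $X\subset V\times W$ be an $\AS$ set. If every non-empty fibre $X_v\subset W$ has odd Euler characteristic with compact supports, for instance if it is an affine subspace, then the projection of $X$ to $V$ is an $\AS$ set (\cite[Theorem 4.3]{Par}, in the form used in \cite[\S3.1]{CFKP}).

\item[(B)] The virtual Poincar\'e polynomial $\beta(X)\in\Z[u]$ of $\AS$ sets is additive over finite partitions and invariant under bijections with $\AS$ graph. It satisfies $\beta(X\times\R^j)=u^j\beta(X)$, and equals $\sum_i\dim H_i(X)u^i$ on compact Nash manifolds (\cite{MP1}, \cite{F1}, \cite[Theorem 4.6]{MP2}; see also \cite[\S3.2]{CFKP}).

\item[(C)] The equivariant virtual Poincar\'e series $\beta^G(X)\in\Z[[u^{-1}]][u]$ of $G$-$\AS$ sets is additive for closed equivariant inclusions and invariant under equivariant algebraic isomorphisms. By equivariant resolution of singularities, these two rules express any $G$-$\AS$ set as an integer combination of compact nonsingular ones of pure dimension (\cite[\S\S3.1--3.2]{F3}). For such a set $X$, of dimension $\delta$,
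$$\beta^G(X)=\sum_{i\in\Z}\dim H_i(X;G)\,u^i=\sum_{i\in\Z}\dim H_G^{\delta-i}(X)\,u^i .$$
Here $H_*(X;G)$ is equivariant Borel--Moore homology, $H_G^*(X)=H^*((EG\times X)/G)$, and the second equality is equivariant Poincar\'e duality (\cite[\S2.3]{F3}).
\end{itemize}

The next proposition asks only for a description of each fibre separately. This will spare us the construction of any trivialization on arc spaces.

\begin{prop}\label{aff}
Let $V,W$ be linear representations of $G$ and let $X\subset V\times W$ be an invariant $\AS$ set whose non-empty fibres $X_v$ are affine subspaces of $W$. For each $j\geq0$, the set $Y_j=\{v\in V\mid\dim X_v=j\}$ is an invariant $\AS$ set, and
$$\beta^G\big(X\cap(Y_j\times W)\big)=u^j\beta^G(Y_j).$$
\end{prop}

\begin{proof}
We prove the formula for $\beta$, and then obtain $\beta^G$ from $\beta$ as a limit.

\step{(i) Without the group}
Write $W=\R^r$. For $I\subset\{1,\dots,r\}$, let $U_I$ be the set of $v$ for which the coordinate projection $X_v\to\R^I$, $w\mapsto w_I$, is onto. This happens exactly when its image contains the origin and the basis vectors of $\R^I$. So $U_I$ is the intersection of the projections of finitely many sets $X\cap\{w_I=a\}$, and is an $\AS$ set by (A).

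If $X_v\neq\emptyset$, then $\dim X_v=\max\{|I|\mid v\in U_I\}$. Hence $Y_j$ is an $\AS$ set, and is a finite disjoint union of $\AS$ sets $P$, each contained in some $U_I$ with $|I|=j$. The linear map $(v,w)\mapsto(v,w_I)$ sends $X\cap(P\times W)$ bijectively onto $P\times\R^j$. The formula for $\beta$ follows from (B).

\step{(ii) Borel quotients}
For $k>|G|$, let $E_k$ be the Stiefel manifold of orthonormal families $\epsilon=(\epsilon_g)_{g\in G}$ in $\R^k$. It is compact and $(k-|G|-1)$-connected, and $G$ acts freely on it by $(g\epsilon)_{g'}=\epsilon_{g^{-1}g'}$. Generators of the invariant polynomials realize $E_k/G$ as a compact Nash submanifold of an affine space, and the quotient map $\epsilon\mapsto[\epsilon]$ as a Nash covering (see \cite[section 2]{P3}).

For any invariant $\AS$ subset $Q$ of any representation $U$, put
$$L_\epsilon(x)=\sum_{g\in G}\epsilon_g\otimes g^{-1}x\in\R^k\otimes U,\qquad Q^{(k)}=\{([\epsilon],L_\epsilon(x))\mid\epsilon\in E_k,\ x\in Q\}.$$
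We have $L_{g\epsilon}(gx)=L_\epsilon(x)$, and contraction with $\epsilon_1$ is a left inverse of the linear map $L_\epsilon$. So $Q^{(k)}$ is a semialgebraic copy of $(E_k\times Q)/G$, with fibre $L_\epsilon(Q)$ over $[\epsilon]$.

It is an $\AS$ set. Indeed, let $(b(s),z(s))$ be a meromorphic curve lying in $Q^{(k)}$ for $s<0$. Then $b$ is analytic and lifts to an analytic curve $\epsilon(s)$ in $E_k$. The contraction $x(s)$ of $z(s)$ with $\epsilon_1(s)$ is meromorphic. The relations $z(s)=L_{\epsilon(s)}(x(s))$ and $x(s)\in Q$ hold for $s<0$, hence for small $s>0$.

Now replace $X$ by $X\cap(Y_j\times W)$. Then $X^{(k)}$ projects onto $Y_j^{(k)}$, and its fibre over $([\epsilon],L_\epsilon(v))$ is the $j$-dimensional affine subspace $L_\epsilon(X_v)$ of $\R^k\otimes W$. By (i),
\begin{equation}\label{eqk}
\beta(X^{(k)})=u^j\beta(Y_j^{(k)}).
\end{equation}

\step{(iii) Passing to the limit}
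In view of (\ref{eqk}), it remains to show that, coefficient by coefficient,
\begin{equation}\label{eqlim}
\beta^G(Q)=\lim_{k\to\infty}u^{-\dim E_k}\beta(Q^{(k)}).
\end{equation}
The map $Q\mapsto\beta(Q^{(k)})$ is additive. It is invariant under equivariant bijections with $\AS$ graph: apply (\ref{eqk}) with $j=0$ to both projections of the graph. By (C) we may therefore assume that $Q$ is compact and nonsingular of pure dimension $\delta$. Then $Q^{(k)}$ is a compact Nash manifold of dimension $\delta+\dim E_k$. For fixed $i$ and large $k$, Poincar\'e duality and the connectivity of $E_k$ give
$$H_{i+\dim E_k}(Q^{(k)})\cong H^{\delta-i}(Q^{(k)})\cong H_G^{\delta-i}(Q),$$
which proves (\ref{eqlim}).
\end{proof}

\begin{rem}\label{remadd}
By (\ref{eqlim}), $\beta^G$ is additive over all finite partitions into invariant $\AS$ sets. The proof also shows that $\beta^G$ is invariant under equivariant bijections with $\AS$ graph. The introduction of \cite{P3} mentions this as unknown, even for homeomorphisms.
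\end{rem}

\subsection{Definition of the zeta functions}

The space $\mathcal{L}_n=\{a_1t+\dots+a_nt^n\mid a_i\in\R^d\}$ of truncated arcs is a linear representation of $G$. Let $C$ be one of the sets $\R^*$, $\{1\}$, $\{-1\}$. For an invariant Nash germ $f$,
$$A_n^C(f)=\{\alpha\in\mathcal{L}_n\mid f\alpha\equiv\lambda t^n \bmod t^{n+1}\text{ for some }\lambda\in C\}$$
is an invariant Zariski constructible set. The series
$$\sum_{n\geq1}\beta^G(A_n^C(f))\,u^{-nd}T^n$$
is the naive equivariant zeta function $Z_f^G(u,T)$ of \cite{P1} when $C=\R^*$, and the equivariant zeta function with sign $Z_f^{G,\pm}(u,T)$ when $C=\{\pm1\}$.

\subsection{A correspondence between truncated arcs}

We return to the notation of section \ref{secequiv}. Fix $C$, an integer $n\geq1$ and an integer $m>2cn$. A bar denotes reduction modulo $t^m$. Let $\mathcal{Z}$ be the set of arcs $\gamma$ in $M$ such that $F\gamma$ has order $n$ and leading coefficient in $C$, and let
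$$\Gamma=\{(\ol{\sigma\gamma},\ol{\tau\gamma})\mid\gamma\in\mathcal{Z}\}\subset\mathcal{L}_{m-1}\times\mathcal{L}_{m-1}.$$

\begin{prop}\label{corr}
The set $\Gamma$ is an invariant $\AS$ set, with projections
$$\pr_1\Gamma=A_n^C(f)\times(\R^d)^{m-1-n},\qquad\pr_2\Gamma=A_n^C(h)\times(\R^d)^{m-1-n}.$$
For each $(a,b)\in\Gamma$, the slices $\{b'\mid(a,b')\in\Gamma\}$ and $\{a'\mid(a',b)\in\Gamma\}$ are affine subspaces of $\mathcal{L}_{m-1}$ of the same dimension.
\end{prop}

\begin{proof}
The main point is the second of the following three steps.

\step{(i) Projections and invariance}
By Lemma \ref{lift}(a), $\gamma\mapsto\sigma\gamma$ is a bijection from $\mathcal{Z}$ onto the set of arcs $\alpha$ whose truncation in $\mathcal{L}_n$ belongs to $A_n^C(f)$. The same holds for $\tau$ and $h$. This gives the two projections. It also shows that $\Gamma$ is the set of pairs $(\ol\alpha,\ol{\phi\alpha})$ for these arcs $\alpha$. As $f$ is invariant and $\phi$ is equivariant, $\Gamma$ is invariant.

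\step{(ii) Slices}
Fix $\gamma\in\mathcal{Z}$ and analytic coordinates on $M$ at $\gamma(0)$. Let $R=\R\{t\}$. For an analytic map $\psi$ defined near $\gamma(0)$, let $J_\psi$ be its Jacobian matrix along $\gamma$, which has entries in $R$. By Lemma \ref{lift}(b), $\det J_\sigma$ and $\det J_\tau$ have the same order $e$, and $2e<m$. Since $2(m-e)\geq m+1$, Taylor's formula gives
\begin{equation}\label{taylor}
\psi(\gamma+\xi)\equiv\psi\gamma+J_\psi\xi \mod t^{m+1}\qquad\text{for }\xi\in t^{m-e}R^d .
\end{equation}

Put $\Lambda_\sigma=t^mJ_\sigma^{-1}R^d$. It contains $t^mR^d$, and is contained in $t^{m-e}R^d$ by Cramer's rule. Its reduction $K_\sigma=\Lambda_\sigma/t^mR^d$ is the kernel of $J_\sigma$ on $(R/t^mR)^d$. The map $t^{-m}J_\sigma$ identifies $K_\sigma$ with $R^d/J_\sigma R^d$, so $\dim_\R K_\sigma=e$. Define $\Lambda_\tau$ and $K_\tau$ in the same way; again $\dim_\R K_\tau=e$.

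By (\ref{taylor}), for $y\in\R^d$ we can write
$$\sigma\big(\gamma(t)+t^mJ_\sigma(t)^{-1}y\big)=\sigma(\gamma(t))+t^m\Theta(t,y),$$
where $\Theta$ is analytic near $\{0\}\times\R^d$ and $\Theta(0,y)=y$. For every $z\in R^d$, the implicit function theorem at $(0,z(0))$ provides $y\in R^d$ with $\Theta(t,y(t))=z(t)$. Therefore $\sigma(\gamma+\Lambda_\sigma)=\sigma\gamma+t^mR^d$. In particular $\gamma+\Lambda_\sigma\subset\mathcal{Z}$, because $m>n$. Since $\sigma$ is injective on $\mathcal{Z}$, we obtain the first of the equalities
\begin{equation}\label{fibres}
\{\gamma'\in\mathcal{Z}\mid\ol{\sigma\gamma'}=\ol{\sigma\gamma}\}=\gamma+\Lambda_\sigma,\qquad
\{\gamma'\in\mathcal{Z}\mid\ol{\tau\gamma'}=\ol{\tau\gamma}\}=\gamma+\Lambda_\tau ,
\end{equation}
and the second one holds by symmetry. By (\ref{taylor}) and (\ref{fibres}), the two slices of $\Gamma$ through $(\ol{\sigma\gamma},\ol{\tau\gamma})$ are
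$$\ol{\tau\gamma}+J_\tau K_\sigma\qquad\text{and}\qquad\ol{\sigma\gamma}+J_\sigma K_\tau .$$
Both are affine subspaces of dimension $e-\dim(K_\sigma\cap K_\tau)$.

\step{(iii) Arc-symmetry}
Let $\iota:M\to\R^N$ be the inclusion, and let $\widetilde\Gamma=\{(\ol{\sigma\gamma},\ol{\tau\gamma},\ol{\iota\gamma})\mid\gamma\in\mathcal{Z}\}$. By (\ref{taylor}) and (\ref{fibres}), the fibres of the projection $\widetilde\Gamma\to\Gamma$ are the affine subspaces $\ol{\iota\gamma}+J_\iota(K_\sigma\cap K_\tau)$. By (A), it suffices to show that $\widetilde\Gamma$ is an $\AS$ set.

Let $\rho$ be a Nash retraction onto $M$ of an open neighbourhood of $M$ in $\R^N$ (\cite[\S8.9]{BCR}). A triple $(a,b,p)$ of polynomial maps of degree less than $m$ belongs to $\widetilde\Gamma$ if and only if
$$a\in\pr_1\Gamma,\qquad p(0)\in S,\qquad(\ol{\sigma\rho p},\ol{\tau\rho p},\ol{\iota\rho p})=(a,b,p);$$
for the converse direction take $\gamma=\rho p$. The first condition is Zariski constructible, by (i). The last one is a system of polynomial equations in $a,b,p$ whose coefficients are Nash functions of $p(0)$. So $\widetilde\Gamma$ is semialgebraic.

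Let a meromorphic curve $s\mapsto(a_s,b_s,p_s)$ satisfy these conditions for $s<0$. As $S$ is compact and analytic, $p_s(0)$ is analytic in $s$ and stays in $S$. The equations are then identities between meromorphic functions of $s$. Hence all three conditions hold for small $s>0$.
\end{proof}

\section{Invariance of the equivariant zeta functions}\label{secmain}

It remains to measure $\Gamma$ along each of its two projections.

\begin{theo}\label{main}
Let $f,h:(\R^d,0)\to(\R,0)$ be invariant Nash germs. If $f=h\phi$ for an equivariant homeomorphism $\phi$ which comes from a blow-Nash isomorphism, then
$$Z_f^G(u,T)=Z_h^G(u,T)\qquad\text{and}\qquad Z_f^{G,\pm}(u,T)=Z_h^{G,\pm}(u,T).$$
In particular, these equalities hold whenever $f$ and $h$ are $G$-blow-Nash equivalent via an equivariant blow-Nash isomorphism in the sense of \cite{P1}.
\end{theo}

\begin{proof}
Fix $C$ and $n$, and take $m$ and $\Gamma$ as above. Let $Y_j$ be the set of points over which the fibre of $\pr_1:\Gamma\to\mathcal{L}_{m-1}$ has dimension $j$, and define $Y'_j$ likewise with $\pr_2$. By Proposition \ref{corr}, $Y_j$ and $Y'_j$ have the same preimage $\Gamma_j$ in $\Gamma$. Proposition \ref{aff} gives
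$$u^j\beta^G(Y_j)=\beta^G(\Gamma_j)=u^j\beta^G(Y'_j).$$
Dividing by $u^j$ and summing over $j$ (Remark \ref{remadd}), we get $\beta^G(\pr_1\Gamma)=\beta^G(\pr_2\Gamma)$. By the same two propositions, this reads
$$u^{d(m-1-n)}\beta^G(A_n^C(f))=u^{d(m-1-n)}\beta^G(A_n^C(h)).$$
So the zeta functions have the same coefficients. The last assertion follows from Remark \ref{remdef}, by applying the first one to each link of a chain of equivalences.
\end{proof}

\section{Examples}\label{secex}

Let $G=\Z/2\Z$. The first example shows that $\Gamma$ need not be the graph of a map.

\begin{ex}
Let $G$ act on $\R^3$ by $(x,y,z)\mapsto(-x,y,-z)$. Take $f=h=x^2+y^4$ and
$$\phi(x,y,z)=\Big(x,\ y,\ z+\frac{xy^3}{x^2+y^4}\Big).$$
After the two blowings-up of the $(x,y)$-plane which resolve $x^2+y^4$, the fraction becomes a Nash function vanishing on the exceptional divisors. So $\phi$ is an equivariant homeomorphism coming from a blow-Nash isomorphism.

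Let $n=4$ and $C=\R^*$. The arc $\alpha=(0,t,0)$ is fixed by $\phi$. An arc $\alpha+t^m(\xi_1,\xi_2,\xi_3)$ is sent by $\phi^{\pm1}$ to $(0,t,\pm\xi_1(0)t^{m-1})$ modulo $t^m$. However large $m$ is, $\phi$ thus induces no map on $\mathcal{L}_{m-1}$, and both slices of $\Gamma$ through $(\alpha,\alpha)$ are lines.
\end{ex}

\begin{ex}
The application in \cite[Example 4.2]{P1} does not require a Denef--Loeser formula either. Let $G$ act on $\R^2$ by $(x,y)\mapsto(-x,y)$, and let $f=y^4-x^2$ and $h=x^4-y^2$. With $x_i,y_i$ the coefficients of a truncated arc,
$$A_4^{\R^*}(f)=\{x_1=0,\ x_2\neq\pm y_1^2\},\qquad A_4^{\R^*}(h)=\{y_1=0,\ y_2\neq\pm x_1^2\}.$$
Each set is the product of $\R^5$ with a plane from which the origin and two punctured parabolas have been removed. The series $\beta^G$ equals $u/(u-1)$ on a point and $1$ on a free orbit. For $f$ the punctured parabolas are exchanged, and by Proposition \ref{aff} their union has series $u-1$. For $h$ each of them is stable, and their union has series $2u$.

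The coefficient of $T^4$ in $Z_f^G-Z_h^G$ is therefore $u^{-3}(u+1)\neq0$. By Theorem \ref{main}, no equivariant homeomorphism $\phi$ with $f=h\phi$ comes from a blow-Nash isomorphism.
\end{ex}

\end{document}
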